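\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[Poisson statistics at extensive energies]{Poisson statistics for the
levels of disordered systems at extensive energies}
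\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local REM conjecture of Bauke and Mertens predicts that the energy levels
of a disordered system look locally like a Poisson process. It is known to
hold near the centre of the spectrum, and to break down in the
Sherrington--Kirkpatrick model when the energy becomes proportional to the
volume. Bovier and Kurkova asked what happens beyond the breakdown. We prove
that the Poisson law is restored if the levels are rescaled by a kernel
estimator of their density instead of their mean density. For Gaussian
disorder this holds throughout the interior of the spectrum, under mild
conditions satisfied by the mixed $p$-spin models, the Edwards--Anderson
model, number partitioning and directed polymers. For spin systems with
non-Gaussian couplings we obtain Poisson gap ratios at every positive
temperature. In particular, the glass transition has no effect on the law of
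the spacings.
\end{abstract}

\maketitle

\textbf{Keywords}: local REM conjecture, level statistics, spin glasses,
directed polymers, Poisson approximation, density estimation.

\medskip
\textbf{Mathematics Subject Classification (2020)}: 60G55, 60G15, 60F05, 82B44.

\section{Introduction}

A disordered system of size $N$ gives a random energy $H_N(\sigma)$ to each of
exponentially many configurations $\sigma$. We use the levels
$X_\sigma=H_N(\sigma)/\sqrt N$, so that a typical level is of order one and
the extreme ones are of order $\sqrt N$. In spin glasses such as the
Sherrington--Kirkpatrick (SK) model, all the levels are linear functions of
polynomially many couplings, and are thus strongly dependent. Bauke \& Mertens
\cite{BM}, extending a prediction of \cite{BFM} for number partitioning,
conjectured that near a given value $E$ they nevertheless behave as in the
random energy model (REM) of Derrida \cite{Der}: once divided by their mean
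spacing they form a Poisson process, and configurations with adjacent levels
are unrelated.

For fixed $E$, this \emph{local REM conjecture} was proved by Borgs, Chayes \&
Pittel \cite{BCP} and Borgs, Chayes, Mertens \& Nair \cite{BCMN1} for number
partitioning, by Bovier \& Kurkova \cite{BK1} for mean-field and short-range
spin glasses, and by Kurkova \cite{Kur} for directed polymers. The energy
$E=E_N$ may also grow moderately with $N$, but there is a threshold. It is
shown in \cite{BCMN2} that the conjecture holds for $E_N=o(N^{1/4})$ in number
partitioning and for $E_N=o(\sqrt N)$ in the SK model, and that neither range
can be enlarged. So, in these models, it covers no non-zero energy density.

Bovier \& Kurkova ask which behaviour takes over beyond the threshold
\cite[Section~1, question~(ii)]{BK1}. They answer in \cite{BK2} for the
generalized REM, where the hierarchical structure leads to explicit mixed
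Poisson limits, and they expect other models to be very difficult. To our
knowledge, the question has remained open for all the models named in the
previous paragraph. The later results of Ben Arous, Gayrard \& Kuptsov
\cite{BGK} and of Concetti \& Franchini \cite{CF1,CF2} concern a randomly
thinned set of configurations, and not the spacings of the full spectrum.

\medskip

The aim of this paper is to answer this question. We show that the only thing
to go wrong at extensive energies is the scale. If the mean density of levels
is replaced by a kernel estimator, then the limit is a standard Poisson
process at any energy density inside the spectrum, see Theorem~\ref{thm:gauss}.
Every limit under a deterministic scaling is therefore mixed Poisson, see
Corollary~\ref{cor:mixed}. We also get the exponential law of the spacings for
a typical realization of the disorder, and we identify the configurations of
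adjacent levels as independent microcanonical samples.
Theorem~\ref{thm:gauss} is stated for a general Gaussian field and requires:
\begin{itemize}
\item Few configurations almost perfectly correlated with a given one, and no
correlation exponentially close to $\pm1$ apart from exact symmetries, see
Assumption~\ref{hyp:ent}.
\item An energy which is at most a fixed fraction, smaller than one, of the
expected maximum, see Assumption~\ref{hyp:E}~(i).
\item An exponentially small bandwidth, in an explicit range, see
Assumption~\ref{hyp:E}~(ii).
\end{itemize}
Nothing has to be known about the free energy or the overlaps, so that the
low-temperature Edwards--Anderson model is covered as well.
Theorem~\ref{thm:gibbs} deals with non-Gaussian couplings.

\medskip

Our starting point is the work of Bitseki Penda \& Delmas \cite{BD} on
bifurcating Markov chains. There, averages over a generation have three
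regimes of fluctuations according to the strength of the correlations, whereas
a kernel estimator with small enough bandwidth fluctuates in all three as for
an independent sample. They prove this by conditioning on an earlier
generation: a localized test function is sensitive to the noise injected last,
and the ancestors act on it only after smoothing. A spin glass has no
generations, so we create a last one by splitting off an exponentially small
Gaussian part of the disorder. We condition on the rest of the disorder, and
on the few directions of the small part which move many levels together. What
has been conditioned on, however complicated, then only fixes the local
density, and the kernel estimator recovers this density.

Several other ingredients have precedents. A small Gaussian component is a
classical route to local universality for random matrices \cite{Joh,EPRSY}.
Independent displacements are known to produce Poisson processes \cite{Sto},
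and invariance under correlated Gaussian displacements is used in \cite{AA} to
study the edge of the spectrum. Our splitting of the noise is a finite version
of the Dovbysh--Sudakov representation \cite{Pan}, and the Gaussian mixture it
produces is familiar from random projections \cite{DF}. Factorial moments are
the main tool in \cite{BCP,BCMN1,BCMN2,BK1}. In those papers, degenerate
families of configurations are counted model by model. This is not possible
here, as we know almost nothing about the configurations near a given
extensive energy, and we use a packing argument instead.

\medskip

Section~\ref{sec:model} presents the framework. The results are stated in
Sections~\ref{sec:gauss} and~\ref{sec:gibbs}, and applied to the classical
models in Section~\ref{sec:appl}. They all come from one Poisson limit theorem
for Gaussian perturbations of a deterministic spectrum,
Theorem~\ref{thm:gen} in Section~\ref{sec:gen}. We deduce them from it in
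Section~\ref{sec:p-main}, and prove it in Section~\ref{sec:p-gen}.

\section{Random energy landscapes}\label{sec:model}

All limits are taken as $N\to\infty$, and the index $N$ is often omitted. We
write $|\cdot|$ for the Euclidean norm of a vector, the cardinality of a set
of configurations and the Lebesgue measure of a subset of $\R$, and
$|\cdot|_1$ for the $\ell^1$ norm. The total variation norm of a measure is
$\|\cdot\|$. Point measures on $\R$ carry the vague topology. We denote by
$\Pi$ a Poisson process on $\R$ with intensity one, and by $\be_k$ a vector of
$k$ independent exponential variables with mean one.

\begin{defi}
A landscape is a sequence of finite sets $\Sigma_N$, with
$a_N=\log|\Sigma_N|\to\infty$, together with distinct unit vectors
$(v_\sigma,\sigma\in\Sigma_N)$ of $\R^{D_N}$. Its Gaussian field is
$X_\sigma=\sca{g}{v_\sigma}$, where $g$ is a standard Gaussian vector of
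$\R^{D_N}$, and we set $M_N=\E[\max_\sigma X_\sigma]$.
\end{defi}

Any centered Gaussian field with unit variances has this form, once
configurations with identical energies are identified. We say that $\sigma$
and $\tau$ are \emph{antipodal} if $v_\tau=-v_\sigma$. The distance from
$v_\tau$ to the line $\R v_\sigma$ is
\[
d(\sigma,\tau)=\big(1-\sca{v_\sigma}{v_\tau}^2\big)^{1/2}\le |v_\sigma-v_\tau|.
\]
Let $d_N$ be the smallest non-zero value of $d$, and set
\[
B_N(\ep)=\max_{\sigma\in\Sigma_N}
\big|\{\tau\in\Sigma_N:\ d(\sigma,\tau)\le\ep\}\big|.
\]

\begin{hyp}[Local entropy and separation]\label{hyp:ent}
We have:
\[
\lim_{\ep\to0}\ \limsup_{N\to\infty}\ a_N^{-1}\log B_N(\ep)=0
\quad\text{and}\quad \log d_N=o(a_N).
\]
\end{hyp}

\begin{rem}\label{rem:M}
Under Assumption~\ref{hyp:ent}, $M_N$ is of order $\sqrt{a_N}$. Indeed, take
$\ep$ such that $B_N(\ep)\le e^{a_N/2}$ for large $N$. A greedy selection gives
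at least $e^{a_N/2}$ vectors $v_\sigma$ at mutual distance larger than $\ep$,
and Lemma~\ref{lem:gauss}~(i) and~(iii) apply.
\end{rem}

\section{Main results}

\subsection{Unfolding by a kernel estimator of the density of levels}
\label{sec:gauss}

Let $X=(X_\sigma)$ be a finite random family of distinct real numbers, called
levels. For a window $I=[E-h,E+h]$, we set:
\[
\cn=\cn_X(E,h)=|\{\sigma:\ X_\sigma\in I\}|,\qquad
\hr=\frac{\cn}{2h},\qquad
\Xi(y)=\sum_\sigma\delta_{\hr\,(X_\sigma-y)}.
\]
Thus $\hr$ is the estimator of the density of levels at $E$ with uniform
kernel and bandwidth $h$, and $\Xi(y)$ is the spectrum seen from $y$ in units
of $1/\hr$. Let $G_k(\sigma)\in\R_+^k$ be the vector of the $k$ consecutive
gaps of the spectrum above $X_\sigma$. For the $k$ highest levels we set
$G_k(\sigma)=(1,\dots,1)$. We disregard events of vanishing probability, such
as $\{\cn=0\}$, on which an object is not defined.

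\begin{defi}\label{def:P}
A sequence of windows is Poissonian for $X$ if $\cn\to\infty$ in probability
and the following holds.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item (Local limit.) $\Xi(E)$ converges in distribution to $\Pi$, independently
of $\hr$: for every bounded continuous function $\Phi$ on point measures and
every sequence of $1$-Lipschitz functions $\psi_N:\R\to[0,1]$,
\[
\E\Big[\psi_N(\log\hr)\,\big(\Phi(\Xi(E))-\E[\Phi(\Pi)]\big)\Big]\to0.
\]
\item (Spacings in one sample.) For every $k\ge1$ and every bounded continuous
function $F$ on $\R_+^k$,
\[
\frac1\cn\sum_{\sigma:\,X_\sigma\in I}F\big(\hr\,G_k(\sigma)\big)\to\E[F(\be_k)]
\quad\text{in probability.}
\]
\item (Configurations.) For every $k\ge1$, consider the configurations of the
first $k$ levels above $E$, and $k$ configurations drawn, given $X$,
independently and uniformly from $\{\sigma:X_\sigma\in I\}$. The total
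variation distance between the laws of these two $k$-tuples tends to $0$.
\end{enumerate}
\end{defi}

This notion is not affected when the levels and the window undergo the same
deterministic increasing affine map.

\begin{hyp}[Energy and bandwidth]\label{hyp:E}
The sequences $(E_N)$ and $(h_N)$ are deterministic, and:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\limsup |E_N|/M_N<1$. If the landscape has antipodal pairs, we also
require $\liminf|E_N|>0$.
\item $h_N=|\Sigma_N|^{-\gamma}$ for some $\gamma\in(0,\gamma_*)$, where
$\gamma_*=\liminf\,(M_N^2-E_N^2)/(2a_N)$.
\end{enumerate}
\end{hyp}

By Remark~\ref{rem:M}, condition (i) gives $\gamma_*>0$. This exponent comes
from the next lemma, proved in Section~\ref{sec:p-level}. The decomposition
used in its proof is borrowed from Chatterjee, Dembo \& Ding \cite{CDD}, who
study super-level sets of extremal Gaussian fields.

\begin{lem}[Size of the level sets]\label{lem:level}
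Let $X$ be the Gaussian field of a landscape, $u\in(-1,1)$, $s=\sqrt{1-u^2}$
and $t>0$. With probability at least $1-5e^{-t^2/2}$, we have:
\[
\cn_X(uM_N,2t)\ge\exp\Big(\tfrac12\big(sM_N-4t/s\big)_+^2\Big).
\]
\end{lem}

Our first main result is proved in Section~\ref{sec:p-gauss}.

\begin{thm}[Poisson statistics inside the spectrum]\label{thm:gauss}
Under Assumptions~\ref{hyp:ent} and~\ref{hyp:E}, the windows
$[E_N-h_N,E_N+h_N]$ are Poissonian for the Gaussian field $X$.
\end{thm}

\begin{cor}[Deterministic scalings]\label{cor:mixed}
Under the same assumptions, let $\lambda_N>0$ be deterministic. Every
subsequential limit in distribution of
$\sum_\sigma\delta_{\lambda_N(X_\sigma-E_N)}$ is a mixed Poisson process, whose
random intensity is the limit in distribution of $\hr/\lambda_N$.
\end{cor}

\begin{rem}
The range of energy densities is optimal: if $\liminf|E_N|/M_N>1$, then by
Lemma~\ref{lem:gauss}~(ii) the window is empty with probability tending to one.
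The extra condition for antipodal pairs cannot simply be dropped, since the
spectrum may be symmetric about $0$.
\end{rem}

\begin{rem}
The law of $\hr$ depends on the model, as \cite{BK2} shows, and we do not
compute it. Theorem~\ref{thm:gauss} says that it is the only feature of the
local point process which does. Similarly, (P3) is the form taken by the second
half of the conjecture: adjacent levels have the overlaps of independent
microcanonical samples, whether or not these overlaps vanish.
\end{rem}

\subsection{Non-Gaussian disorder}\label{sec:gibbs}

We now consider the levels $X_\sigma=m_\sigma+\sca{g}{v_\sigma}$, where $m$ is
deterministic and $g$ need not be Gaussian. Given a deterministic function
$V_N:\R\to\R$, we weight the configurations by:
\[
\pi(\sigma)=Z_N^{-1}e^{-V_N(X_\sigma)}\quad\text{with}\quad
Z_N=\sum_{\sigma\in\Sigma_N}e^{-V_N(X_\sigma)}.
\]
The choice $V_N(x)=\beta\sqrt N\,x$ gives the Gibbs measure at inverse
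temperature $\beta$. The choice $V_N(x)=\beta|\sqrt N\,x-uN|$ gives a softened
microcanonical measure at energy density $u$.

\begin{hyp}[Regularity of the disorder and positive entropy]\label{hyp:g}
We suppose that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The coordinates of $g$ are independent and integrable, with a common
density $\mathfrak f$ which does not depend on $N$. For some $C,\alpha>0$ and
all $t\in\R$, we have $\int|\mathfrak f(x+t)-\mathfrak f(x)|\,dx\le C|t|^\alpha$.
\item $D_N$, $\max_\sigma|m_\sigma|$ and the Lipschitz constant of $V_N$ are at
most $e^{o(a_N)}$.
\item $\lim_{c\downarrow0}\limsup_{N}\P(\max_\sigma\pi(\sigma)>e^{-ca_N})=0$.
\end{enumerate}
\end{hyp}

The inequality in (i) holds for every density of bounded variation. The next
result, proved in Section~\ref{sec:p-gibbs}, involves only ratios of gaps, so
that no unfolding is needed.

\begin{thm}[Poisson gap ratios]\label{thm:gibbs}
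Under Assumptions~\ref{hyp:ent} and~\ref{hyp:g}, for every $k\ge2$ and every
continuous function $F$ on the simplex $\{y\in\R_+^k:|y|_1=1\}$, we have:
\[
\sum_{\sigma\in\Sigma_N}\pi(\sigma)\,
F\Big(\frac{G_k(\sigma)}{|G_k(\sigma)|_1}\Big)\to
\E\Big[F\Big(\frac{\be_k}{|\be_k|_1}\Big)\Big]\quad\text{in probability.}
\]
\end{thm}

\begin{rem}
Here the energy is sampled from $\pi$. For non-Gaussian disorder we do not
prove a statement at a prescribed energy.
\end{rem}

\subsection{Application to spin glasses and directed polymers}\label{sec:appl}

\subsubsection{The models}
Write $R(\sigma,\tau)=\sca{v_\sigma}{v_\tau}$.
\begin{enumerate}[(a)]
\item \emph{Mixed $p$-spin models.} Here $\sigma\in\{-1,1\}^N$ and
$R(\sigma,\tau)=\theta(\sca\sigma\tau/N)$, where
$\theta(x)=\sum_{p\ge1}\theta_px^p$ with $\theta_p\ge0$ and $\theta(1)=1$. We
identify $\sigma$ and $-\sigma$ when $\theta$ is even. The pure model is
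$v_\sigma=N^{-p/2}\sigma^{\otimes p}$. It is number partitioning for $p=1$ and
the SK model for $p=2$.
\item \emph{The Edwards--Anderson model.} On a connected graph with $N$
vertices and $D_N=O(N)$ edges, $v_\sigma$ has the coordinate
$D_N^{-1/2}\sigma_i\sigma_j$ at the edge $ij$. Again $\sigma$ and $-\sigma$ are
identified.
\item \emph{Directed polymers and branching random walk.} Here $\Sigma_N$ is
the set of paths of length $N$ from the origin in a lattice of degree $\ell$,
or of descending paths from the root in the $\ell$-ary tree, and
$R(\sigma,\tau)$ is the fraction of the times $1,\dots,N$ at which the two paths
are at the same site.
\end{enumerate}

\subsubsection{Checking the assumptions}
In all three cases $a_N$ is of order $N$. Let $\Ent$ be the binary entropy
function and $\ep<1/2$. Note that $d(\sigma,\tau)\le\ep$ implies
$|R(\sigma,\tau)|\ge1-\ep$.

In case (a), $|\theta(x)|\le|x|$, so $\tau$ then differs from $\sigma$ or from
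$-\sigma$ at no more than $\ep N$ sites, and $B_N(\ep)\le2e^{N\Ent(\ep)}$. In
case (b), the same count on edges gives $B_N(\ep)\le2e^{D_N\Ent(\ep)}$. In case
(c), $\tau$ is determined by the times at which it is away from $\sigma$ and by
its steps at those times, so $B_N(\ep)\le e^{N\Ent(\ep)}\ell^{\ep N}$. In each
case the non-zero values of $1-|R|$ are at least of order $1/N$. Hence
Assumption~\ref{hyp:ent} holds.

Let $u_*=\liminf M_N/\sqrt N$, so that $-u_*$ is the ground state energy density
whenever the latter exists. Then Theorem~\ref{thm:gauss} applies at the energy
$H_N=uN$ for all $0<|u|<u_*$, and also for $u=0$ in the absence of antipodal
pairs.

\medskip

We turn to Theorem~\ref{thm:gibbs}, for the pure models in (a) and for (b). Let
the couplings be centered, with finite variance, and satisfy
Assumption~\ref{hyp:g}~(i). Let $m$ be a function on $\Sigma_N$ which is a
polynomial of bounded degree in the spins, with $\max|m_\sigma|=O(\sqrt N)$.
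(This includes the random field Ising model.) Let $V_N$ be
$\beta\sqrt N$-Lipschitz, with $\beta$ fixed and arbitrary. Only
Assumption~\ref{hyp:g}~(iii) needs a proof. Identifying $\sigma$ with $-\sigma$
changes $\pi$ by a factor $2$, so we work on $\{-1,1\}^N$.

The coordinates of $v_\sigma$ have modulus $D_N^{-1/2}$. Symmetrization and the
maximal inequality for Rademacher sums thus give
$\E[\max_\sigma|X_\sigma|]=O(\sqrt N)$. So $H=\sqrt N X$ is a multilinear
polynomial of degree at most some fixed $p$, and $A=\max|H|/N$ is tight. Let
$\sigma^i$ be $\sigma$ with the spin $i$ flipped. Multiplying the spins in a set
$J$ by $t\in[-1,1]$ turns $H(\sigma)$ into a polynomial in $t$ bounded by $AN$,
whose derivative at $1$ is $\frac12\sum_{i\in J}(H(\sigma)-H(\sigma^i))$. By
Markov's inequality for polynomials, this derivative is at most $p^2AN$ in
modulus (an argument of this kind appears in \cite{FHKL}). Separating the signs,
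we get for all $\sigma$:
\[
\sum_{i=1}^N|H(\sigma)-H(\sigma^i)|\le4p^2AN.
\]
Start from $\sigma$ and flip each spin at rate one during a time $t$. The mean
absolute change of $H$ is at most $4p^2ANt$, and the final configuration has
entropy $N\Ent((1-e^{-2t})/2)$. The Gibbs variational principle for $\log Z_N$
yields:
\[
\log\pi(\sigma)\le-N\Big(\Ent\big(\tfrac12(1-e^{-2t})\big)-4\beta p^2At\Big).
\]
As $A$ is tight and $\Ent(t)/t\to\infty$ when $t\to0$,
Assumption~\ref{hyp:g}~(iii) follows.

\subsection{A general Poisson limit theorem for Gaussian perturbations}
\label{sec:gen}

Consider a landscape and, for each $N$, the following deterministic data: a
subset $S\subset\Sigma_N$, real numbers $(x_\sigma,\sigma\in S)$ and a bandwidth
$b>0$. With $\xi$ a standard Gaussian vector of $\R^{D_N}$, we set:
\[
\boxed{\,Y_\sigma=x_\sigma+\sca{\xi}{v_\sigma}\quad\text{for }\sigma\in S.\,}
\]
One should think of $x$ as the past and of $\xi$ as the last generation. For
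$K\ge1$, put:
\[
\omega_\sigma=e^{-|x_\sigma|},\qquad n=\sum_{\sigma\in S}\omega_\sigma,\qquad
\nu=|\{\sigma\in S:\ |x_\sigma|\le K\}|,
\]
so that $n\ge e^{-K}\nu$.

\begin{hyp}[Regularity of the past]\label{hyp:past}
There are constants $c>0$ and $K\ge1$ such that, for all large $N$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $b\le e^{-ca_N}$ and $b\nu\ge e^{ca_N}$.
\item $n\le K\nu$.
\item $|x_\sigma|+|x_\tau|\ge2a_N$ whenever $\sigma,\tau\in S$ are antipodal.
\end{enumerate}
\end{hyp}

In words, many levels start near $0$, and they are not outweighed by those
which start far away. Apart from (iii), the positions $x_\sigma$ may depend on
the vectors $v_\sigma$ in an arbitrary way.

\begin{thm}\label{thm:gen}
Under Assumptions~\ref{hyp:ent} and~\ref{hyp:past}, the windows $[-b,b]$ are
Poissonian for $Y$. Moreover, the sequence $\cn_Y(0,b)/(bn)$ is uniformly
integrable and bounded away from $0$ in probability.
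\end{thm}

\begin{rem}\label{rem:unif}
For given $c$, $K$ and test functions, the convergences in
Theorem~\ref{thm:gen} are uniform over the data $(S,x,b)$: apply the theorem to
a nearly worst choice for each $N$. We may therefore use it conditionally on
random data independent of $\xi$.
\end{rem}

\section{Proofs of the results of Sections \ref{sec:gauss} and \ref{sec:gibbs}}
\label{sec:p-main}

From now on we write $a$, $M$, $E$, $h$ for $a_N$, $M_N$, $E_N$, $h_N$, and $N$
is assumed to be large, except in Section~\ref{sec:p-level}.

\subsection{Proof of Lemma \ref{lem:level}}\label{sec:p-level}

Let $X'$ be an independent copy of $X$. The fields $U=uX+sX'$ and $U'=sX-uX'$
are independent copies of $X$, and $X=uU+sU'$. Let $\tau$ maximize $U$, and let
$S=\{\sigma:|X_\sigma-uM|\le2t\}$. By Lemma~\ref{lem:gauss}~(ii), and since
$U'_\tau$ is standard Gaussian, we have $|U_\tau-M|\le t$ and $|U'_\tau|\le t$
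outside an event of probability at most $4e^{-t^2/2}$. In this case $\tau\in S$.

As $S$ is independent of $X'$, a union bound shows that, outside an event of
probability at most $e^{-t^2/2}$, every $\sigma\in S$ satisfies
$X'_\sigma\le\sqrt{2\log|S|}+t$. When all these inequalities hold, we get:
\[
M-t\le U_\tau=uX_\tau+sX'_\tau\le u^2M+2t+s\sqrt{2\log|S|}+t.
\]
This gives $\sqrt{2\log|S|}\ge sM-4t/s$. \qed

\subsection{Proof of Theorem \ref{thm:gauss} and Corollary \ref{cor:mixed}}
\label{sec:p-gauss}

Fix $\gamma<\gamma_1<\gamma_2<\gamma_*$ and set $c=\min(\gamma/5,\gamma_1-\gamma)$.

\medskip\noindent
\textbf{Choice of the size of the last generation.}
For $j\ge0$, let
\[
\ell_j=\E\big[\log\big(1+\cn_X(E,2^j\sqrt h)\big)\big]\in[0,2a].
\]
Let $j_*$ maximize $\ell_j-8j/\gamma$, and set $\eta=2^{j_*}\sqrt h$. Comparing
with $j=0$ gives $j_*\le\gamma a/4$, so that:
\begin{equation}\label{eq:eta}
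h^{1/2}\le\eta\le h^{1/4}.
\end{equation}
Comparing with $j=j_*+i$ shows that the non-negative variable
\[
\log\frac{1+\cn_X(E,2^i\eta)}{1+\cn_X(E,\eta)}
\]
has mean at most $8i/\gamma$. By Markov's inequality, with probability at least
$1-16/(\gamma t)$, it is at most $ti^3$ for all $i\ge1$. On this event:
\begin{equation}\label{eq:Q}
Q:=\frac{\sum_\sigma e^{-|X_\sigma-E|/\eta}}{1+\cn_X(E,\eta)}
\le1+\sum_{i\ge1}\exp\big(ti^3-2^{i-1}\big)<\infty.
\end{equation}
Hence the sequence $Q$ is tight.

\medskip\noindent
\textbf{A lower bound on the number of levels.}
We prove that:
\begin{equation}\label{eq:rich}
\P\big(\cn_X(E,\eta)\ge\eta\,e^{\gamma_1a}\big)\to1.
\end{equation}
Since $E^2\le M^2\le2a$, we can fix $\lambda\in(0,1)$ such that
$\liminf(M^2-E^2/\lambda^2)/(2a)>\gamma_2$. With $\lambda'=\sqrt{1-\lambda^2}$,
we realize the field as
$X_\sigma=\lambda X^\circ_\sigma+\lambda'\sca{\xi}{v_\sigma}$, where $X^\circ$ is
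a copy of $X$ independent of $\xi$. Fix $t>0$ and apply Lemma~\ref{lem:level} to
$X^\circ$ with $u=E/(\lambda M)$, noting that $1-u^2\ge\gamma_2$. With
probability at least $1-5e^{-t^2/2}$, at least $2e^{\gamma_2a}$ configurations
satisfy $|\lambda X^\circ_\sigma-E|\le2t$. Removing one member of each antipodal
pair leaves a set $S$ with $|S|\ge e^{\gamma_2a}$.

Take $x_\sigma=(\lambda X^\circ_\sigma-E)/\lambda'$, $b=\eta/\lambda'$ and
$K=1+2t/\lambda'$. Then $\nu=|S|\ge n$, and Assumption~\ref{hyp:past} holds
thanks to \eqref{eq:eta}. By Theorem~\ref{thm:gen} and Remark~\ref{rem:unif}, we
have, with conditional probability given $X^\circ$ tending to one:
\[
\cn_X(E,\eta)\ge\cn_Y(0,b)\ge bn/a\ge\eta\,e^{-K}e^{\gamma_2a}/a
\ge\eta\,e^{\gamma_1a}.
\]
Letting $t\to\infty$ gives \eqref{eq:rich}.

\medskip\noindent
\textbf{Conclusion.}
Now let $\xi$ be independent of $X$, and $s=\sqrt{1+\eta^2}$. The field
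$\widetilde X_\sigma=(X_\sigma+\eta\sca{\xi}{v_\sigma})/s$ has the law of $X$.
Take:
\[
S=\Sigma_N,\qquad x_\sigma=(X_\sigma-sE)/\eta,\qquad b=sh/\eta.
\]
Then $Y=s(\widetilde X-E)/\eta$, and the window $[-b,b]$ for $Y$ corresponds to
the window $[E-h,E+h]$ for $\widetilde X$.

As $|sE-E|\le\eta^2|E|\le\eta$, we have for $K\ge2$:
\[
\nu\ge\cn_X(E,\eta)\quad\text{and}\quad n\le e\,Q\,\big(1+\cn_X(E,\eta)\big).
\]
On the event in \eqref{eq:rich}, this gives $b\nu\ge he^{\gamma_1a}\ge e^{ca}$
and $n\le2eQ\nu$. We also have $b\le2\sqrt h\le e^{-ca}$. For an antipodal pair,
$|x_\sigma+x_\tau|=2s|E|/\eta\ge2a$, because $|E|$ is then bounded away from $0$.
As $Q$ is tight, the three conditions of Assumption~\ref{hyp:past} hold with a
probability whose lower limit tends to one as $K\to\infty$. We apply
Theorem~\ref{thm:gen} given $X$, integrate, and let $K\to\infty$. This proves
Theorem~\ref{thm:gauss}.

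\medskip\noindent
\textbf{Deterministic scalings.}
Along a further subsequence, $\hr/\lambda_N$ converges in distribution to some
$\Lambda_\infty\in[0,\infty]$. By (P1), $(\hr/\lambda_N,\Xi(E))$ converges to an
independent pair $(\Lambda_\infty,\Pi)$. The process in
Corollary~\ref{cor:mixed} is obtained by dividing the atoms of $\Xi(E)$ by
$\hr/\lambda_N$. Its tightness forces $\Lambda_\infty<\infty$ a.s., and its
limit is then, given $\Lambda_\infty$, Poisson with intensity $\Lambda_\infty$.
Since a mixed Poisson law determines the law of its intensity, the further
extraction was not needed. \qed

\subsection{Proof of Theorem \ref{thm:gibbs}}\label{sec:p-gibbs}

We may assume that $|F|\le1$ and $\E[F(\be_k/|\be_k|_1)]=0$. Let $T_N$ be the
sum in the statement. Fix $c>0$ and $t\ge2$, and set:
\[
\eta=e^{-ca/4},\qquad h=\eta^2,\qquad b=h/\eta,\qquad K=(t+1)e^t.
\]

\noindent
\textbf{Adding a last generation.}
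The unit vectors $v'_\sigma=(v_\sigma,1)/\sqrt2$ have scalar products $(1+R)/2$,
where $R=\sca{v_\sigma}{v_\tau}$. They have no antipodal pair. The associated
quantity $d'$ satisfies $d'^2=(1-R)(3+R)/4\ge d^2/2$, and $d'=1$ if $R=-1$. So
they satisfy Assumption~\ref{hyp:ent}.

Let $\xi=(\xi',\xi'')$ be standard Gaussian in $\R^{D_N}\times\R$ and independent
of $g$. Set:
\[
\widehat X_\sigma=m_\sigma+\sca{g+\eta\xi'/\sqrt2}{v_\sigma}
\quad\text{and}\quad
\widetilde X_\sigma=X_\sigma+\eta\sca{\xi}{v'_\sigma}
=\widehat X_\sigma+\eta\xi''/\sqrt2.
\]
By Assumption~\ref{hyp:g}, the laws of $\widehat X$ and $X$ are at total
variation distance at most $CD_N\eta^\alpha\to0$. The fields $\widehat X$ and
$\widetilde X$ have the same gaps. With probability tending to one, both are
uniformly within $\eta a$ of $X$, and the weights associated with $\widehat X$
are then $(1+o(1))\pi$ uniformly. Let $\widetilde F(\sigma)$ be the value of $F$
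at the normalized gaps of $\widetilde X$ above $\widetilde X_\sigma$. We have
shown that:
\begin{equation}\label{eq:TN}
\E[|T_N|]=\E\Big[\Big|\sum_\sigma\pi(\sigma)\widetilde F(\sigma)\Big|\Big]+o(1).
\end{equation}

\noindent
\textbf{Regular cells.}
Cut $\R$ into the cells $[y-h,y+h)$, $y\in2h\Z$, and let $y(\sigma)$ be the
centre of the cell containing $\widetilde X_\sigma$. For $y\in\R$, put:
\[
n(y)=\sum_\sigma e^{-|X_\sigma-y|/\eta},\qquad \nu(y)=\cn_X(y,K\eta),\qquad
\bar\pi(y)=Z_N^{-1}e^{-V_N(y)}.
\]
The Lipschitz constant of $V_N$ is at most $1/(2\eta)$, so:
\begin{equation}\label{eq:pin}
\bar\pi(y)\,n(y)\le\sum_\sigma\pi(\sigma)\,e^{-|X_\sigma-y|/(2\eta)}.
\end{equation}
Call $y\in2h\Z$ \emph{regular} if $\nu(y)\ge e^{ca/2}$ and $n(y)\le K\nu(y)$. In
this case the data $S=\Sigma_N$, $x_\sigma=(X_\sigma-y)/\eta$ and $b$ satisfy
Assumption~\ref{hyp:past} for the vectors $v'_\sigma$, with constants $c/4$ and
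$K$. Property (P2) extends to bounded functions which are continuous off the
origin. Together with the uniform integrability in Theorem~\ref{thm:gen}, it
gives, uniformly over $X$ and over regular $y$:
\[
\E\Big[\Big|\sum_{\sigma:\,y(\sigma)=y}\widetilde F(\sigma)\Big|\ \Big|\ X\Big]
=o(1)\,b\,n(y).
\]
By \eqref{eq:pin}, $\sum_{y\in2h\Z}b\,\bar\pi(y)n(y)$ is bounded by a universal
constant. Also, with probability tending to one,
$\bar\pi(y(\sigma))=(1+o(1))\pi(\sigma)$ uniformly in $\sigma$. So the
configurations with $y(\sigma)$ regular contribute $o(1)$ to \eqref{eq:TN}.

\medskip\noindent
\textbf{Other cells.}
Draw $\tau$ from $\pi$, independently of $\xi$. The remaining contribution to
\eqref{eq:TN} is at most $\P(y(\tau)\text{ is not regular})$. Cut $\R$ into
intervals $J$ of length $\eta$, and let $N_\tau$ be the number of levels of $X$
in the interval containing $X_\tau$. Suppose that:
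\begin{equation}\label{eq:three}
N_\tau\ge e^{ca/2},\qquad n(X_\tau)\le tN_\tau,\qquad|y(\tau)-X_\tau|\le t\eta.
\end{equation}
Then $\nu(y(\tau))\ge N_\tau$ and $n(y(\tau))\le e^tn(X_\tau)\le KN_\tau$, so
$y(\tau)$ is regular.

With probability tending to one,
$\max|X_\sigma|\le\max|m_\sigma|+|g|_1\le e^{ca/8}$, and the spectrum meets at
most $3e^{3ca/8}$ intervals $J$. If moreover $\max\pi\le e^{-ca}$, those with
fewer than $e^{ca/2}$ levels have total $\pi$-mass at most $3e^{-ca/8}$. This
takes care of the first inequality in \eqref{eq:three}. By \eqref{eq:pin}:
\[
\E\Big[\frac{n(X_\tau)}{N_\tau}\ \Big|\ X\Big]
\le\sum_J\sup_{y\in J}\bar\pi(y)n(y)\le C,
\]
with $C$ universal, so the second one fails with probability at most $C/t$. So
does the third one, since $\sca{\xi}{v'_\tau}$ is standard Gaussian. We obtain:
\[
\limsup_N\E[|T_N|]\le\frac{2C}t+\limsup_N\P\big(\max\pi>e^{-ca}\big).
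\]
Let $t\to\infty$ and $c\to0$ to conclude. \qed

\section{Proof of Theorem \ref{thm:gen}}\label{sec:p-gen}

Fix $\ep\in(0,1)$ such that $B=B_N(\ep)\le e^{ca/2}$ for large $N$, and set
$r=\ep/4$. We call $\sigma$ and $\tau$ \emph{neighbours} if
$d(\sigma,\tau)\le\ep$. Assumption~\ref{hyp:past}~(i) gives $n\ge e^{2ca-K}$ and:
\begin{equation}\label{eq:small}
bn\to\infty,\qquad\frac{B^2}n\to0,\qquad\frac{B}{nd_N}\to0,\qquad
\frac{(3/r)^{\sqrt a}B}{n}\to0.
\end{equation}
We use the probability measure $\mu(\sigma)=\omega_\sigma/n$ on $S$, which
satisfies $\mu(\sigma)\le1/n$. For a tuple $\bs=(\sigma_1,\dots,\sigma_k)$, we
set $\omega_{\bs}=\prod_j\omega_{\sigma_j}$ and:
\[
\Delta(\bs)=\det\big(\sca{v_{\sigma_i}}{v_{\sigma_j}}\big)_{i,j}^{1/2}
=\prod_{j=1}^k\operatorname{dist}\big(v_{\sigma_j},
\operatorname{span}(v_{\sigma_1},\dots,v_{\sigma_{j-1}})\big).
\]
Constants $C$ may depend on $k$ and on other fixed parameters, but not on $N$.
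We write $\cn=\cn_Y(0,b)$ and $\hr=\cn/(2b)$.

\subsection{Two elementary estimates}

\begin{lem}\label{lem:pack}
Let $L$ be a linear subspace of dimension $k$. The set
$\{\sigma:\operatorname{dist}(v_\sigma,L)\le r\}$ is a union of at most $(3/r)^k$
classes, in each of which any two elements are neighbours. In particular, it
has at most $(3/r)^kB$ elements.
\end{lem}

\begin{proof}
The unit ball of $L$ has an $r$-net with at most $(3/r)^k$ points. Each of the
vectors $v_\sigma$ considered is within $2r$ of a point of the net. Two vectors
attached to the same point are within $4r=\ep$ of each other.
\end{proof}

\begin{lem}\label{lem:dens}
If $\bs\in S^k$ satisfies $\Delta(\bs)>0$ and $A\subset[-1,1]$ is a Borel set,
then:
\[
\P(Y_{\sigma_1}\in A,\dots,Y_{\sigma_k}\in A)
\le C\,\Delta(\bs)^{-1}\,|A|^k\,\omega_{\bs}.
\]
\end{lem}

\begin{proof}
The covariance matrix has determinant $\Delta(\bs)^2$ and eigenvalues at most
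$k$. The joint density at $y$ is thus at most
$\Delta(\bs)^{-1}\prod_j\exp(-(y_j-x_{\sigma_j})^2/(2k))$. Now use
$u^2/(2k)\ge|u|-k/2$ and $|y_j|\le1$.
\end{proof}

\subsection{Conditioning on the collective directions}

The positive semi-definite matrix
$T=\sum_{\sigma\in S}\mu(\sigma)v_\sigma v_\sigma^{\top}$ has trace one. Let $L$ be
the span of its eigenvectors with eigenvalue larger than $a^{-1/2}$, so that
$\dim L\le\sqrt a$. Let $w_\sigma$ be the orthogonal projection of $v_\sigma$ on
$L^\perp$. For every $\sigma\in S$, we have:
\[
\sum_{\tau\in S}\mu(\tau)\sca{w_\sigma}{w_\tau}^2=\sca{w_\sigma}{Tw_\sigma}\le a^{-1/2}.
\]
Call a pair $(\sigma,\tau)$ \emph{correlated} if
$|\sca{w_\sigma}{w_\tau}|>a^{-1/8}$. By Markov's inequality:
\begin{equation}\label{eq:corr}
\mu^{\otimes2}(\text{correlated pairs})\le a^{-1/4}.
\end{equation}
Let
\[
S'=\{\sigma\in S:\ |w_\sigma|>r\text{ and }|x_\sigma|<a\}.
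\]
This set has no antipodal pair, by Assumption~\ref{hyp:past}~(iii). The weights
$\omega_\sigma$ with $|x_\sigma|\ge a$ add up to at most one. So
Lemma~\ref{lem:pack} and \eqref{eq:small} give $\mu(S\setminus S')\to0$.

Let $O_k$ be the set of $\bs\in(S')^k$ such that $(\sigma_i,\sigma_j)$ is not
correlated for $i\ne j$. Then $\mu^{\otimes k}(O_k)\to1$. For $\bs\in O_k$, the
Gram matrix $\Gamma_{\bs}$ of $(w_{\sigma_1},\dots,w_{\sigma_k})$ has diagonal
entries in $(r^2,1]$ and other entries bounded by $a^{-1/8}$. Its spectrum thus
lies in $[r^2/2,2]$. The Gram matrix of the $v_{\sigma_j}$ dominates
$\Gamma_{\bs}$, so the entries of $\bs$ are distinct and:
\begin{equation}\label{eq:DO}
\Delta(\bs)\ge(r^2/2)^{k/2}\quad\text{for }\bs\in O_k.
\end{equation}

Let $\xi_L$ be the projection of $\xi$ on $L$, and let $\cf$ be the
$\sigma$-field it generates. Given $\cf$, the field $Y$ is Gaussian with means
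$z_\sigma=x_\sigma+\sca{\xi_L}{v_\sigma}$ and covariances
$\sca{w_\sigma}{w_\tau}$. For $\sigma\in S'$, we set:
\[
\boxed{\,\varphi_\sigma=\frac{e^{-z_\sigma^2/(2|w_\sigma|^2)}}{\sqrt{2\pi}\,|w_\sigma|},
\qquad\Lambda=\frac1n\sum_{\sigma\in S'}\varphi_\sigma,\qquad
q(\sigma)=\frac{\varphi_\sigma}{n\Lambda}.\,}
\]
So $n\Lambda$ is the conditional mean density at $0$ of the levels indexed by
$S'$, and $q$ is a probability measure on $S'$. For $\bs\in O_k$, let $f_{\bs}$
be the conditional density of $(Y_{\sigma_1},\dots,Y_{\sigma_k})$ given $\cf$.
For $\bs\in(S')^k\setminus O_k$, set $f_{\bs}=0$.

\begin{lem}\label{lem:fact}
For every $k\ge1$, we have:
\begin{equation}\label{eq:fact}
n^{-k}\sum_{\bs\in(S')^k}\E\Big[\sup_{y\in[-2b,2b]^k}
\Big|f_{\bs}(y)-\prod_{j=1}^k\varphi_{\sigma_j}\Big|\Big]\to0.
\end{equation}
Moreover, $\E[\Lambda^k]\le C$, and the sequence $1/\Lambda$ is tight.
\end{lem}

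\begin{proof}
By H\"older's inequality, we have for all $\bs\in(S')^k$:
\begin{equation}\label{eq:z}
\E\Big[\prod_je^{-|z_{\sigma_j}|}\Big]
\le\omega_{\bs}\,\E\Big[\prod_je^{|\sca{\xi_L}{v_{\sigma_j}}|}\Big]\le C\omega_{\bs}.
\end{equation}
Since $\varphi_\sigma\le Ce^{-|z_\sigma|}$, this gives $\E[\Lambda^k]\le C$. It
also shows that the tuples outside $O_k$ contribute at most
$C(1-\mu^{\otimes k}(O_k))\to0$ to \eqref{eq:fact}.

Let $\phi_\Gamma$ be the centered Gaussian density on $\R^k$ with covariance
$\Gamma$. Consider the function $(\Gamma,y,z)\mapsto e^{|z|_1}\phi_\Gamma(y-z)$,
for $\Gamma$ symmetric with spectrum in $[r^2/2,2]$, $y\in[-1,1]^k$ and
$z\in\R^k$. It is continuous and vanishes at infinity, hence it is uniformly
continuous. Let $\bs\in O_k$ and $z=(z_{\sigma_j})_j$. Then
$f_{\bs}(y)=\phi_{\Gamma_{\bs}}(y-z)$, and $\prod_j\varphi_{\sigma_j}$ is obtained
from it by setting $y$ and the off-diagonal entries of $\Gamma_{\bs}$ to zero.
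So the supremum in \eqref{eq:fact} is at most $o(1)\,e^{-|z|_1}$, with a
deterministic $o(1)$ which does not depend on $\bs\in O_k$. With \eqref{eq:z},
this proves \eqref{eq:fact}.

Finally, let $S_K=\{\sigma\in S':|x_\sigma|\le K\}$. By
Assumption~\ref{hyp:past}~(ii), we have
$|S_K|\ge\nu-e^Kn\,\mu(S\setminus S')\ge n/(2K)$. The expected fraction of
$\sigma\in S_K$ with $|\sca{\xi_L}{v_\sigma}|>t$ is at most $t^{-2}$. So, with
probability at least $1-2t^{-2}$, at least half of $S_K$ satisfies
$|z_\sigma|\le K+t$, and then
$\Lambda\ge(4K\sqrt{2\pi})^{-1}e^{-(K+t)^2/(2r^2)}$.
\end{proof}

For a deterministic Borel set $A\subset[-1,1]$, let
$W(A)=\{\sigma\in S':Y_\sigma\in A\}$. Call a pair of distinct elements of $S'$
\emph{bad} if it is correlated or made of neighbours. We apply
Lemma~\ref{lem:dens} with $k=1$, and then with $k=2$, using $\Delta\ge d_N$ for
neighbours and $\Delta\ge\ep$ otherwise. With \eqref{eq:small} and
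\eqref{eq:corr}, we get, uniformly in $A$:
\begin{align}
\E\big[|\{\sigma\in S\setminus S':Y_\sigma\in A\}|\big]&=o(1)\,n|A|,\label{eq:out}\\
\E\big[\text{number of bad pairs in }W(A)\big]
&\le C|A|^2\Big(\frac{nB}{d_N}+\frac{n^2}{\ep a^{1/4}}\Big)=o(1)\,(n|A|)^2.
\label{eq:bad}
\end{align}

\subsection{Convergence of the kernel estimator}

\begin{lem}\label{lem:lln}
We have $\hr/(n\Lambda)\to1$ in probability, and $\cn/(bn)$ is uniformly
integrable. Moreover, draw $k$ configurations independently and uniformly from
$\{\sigma\in S:|Y_\sigma|\le b\}$. The total variation distance between their
conditional law given $\cf$ and $q^{\otimes k}$ tends to $0$ in probability.
\end{lem}

\begin{proof}
Let $W=W([-b,b])$ and $Z_k=|O_k\cap W^k|$, so that $Z_1=|W|$. Integrating over
$[-b,b]^k$ in \eqref{eq:fact} gives:
\begin{equation}\label{eq:Zk}
(2bn)^{-k}\,\E[Z_k\mid\cf]-\Lambda^k\to0\quad\text{in }L^1.
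\end{equation}
The difference $Z_1^2-Z_2$ is non-negative, and it counts only diagonal pairs
and bad pairs. By \eqref{eq:out}, \eqref{eq:bad} and $bn\to\infty$, we get:
\begin{equation}\label{eq:err}
\E[\cn-Z_1]=o(bn)\quad\text{and}\quad\E[Z_1^2-Z_2]=o\big((bn)^2\big).
\end{equation}
It follows from \eqref{eq:Zk}, with $k=1$ and $k=2$, that $Z_1/(2bn)$ is bounded
in $L^2$ and that $\E[(Z_1/(2bn)-\Lambda)^2\mid\cf]\to0$ in probability. With
\eqref{eq:err} and the tightness of $1/\Lambda$, this proves the first two
claims.

Next, we have:
\[
0\le\cn^k-Z_k\le k\,\cn^{k-1}(\cn-Z_1)+k^2\cn^{k-2}(Z_1^2-Z_2).
\]
So both $\zeta=Z_k/\cn^k$ and $\zeta'=Z_k/(2bn\Lambda)^k$ tend to $1$ in
probability. By \eqref{eq:Zk}, so does $\E[\zeta'\mid\cf]$. Since
$|\zeta'-1|=\zeta'-1+2(1-\zeta')_+$, we get $\E[\,|\zeta'-1|\mid\cf]\to0$ in
probability.

Consider the measure giving mass $(2bn\Lambda)^{-k}$ to each element of
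$O_k\cap W^k$. It differs from the uniform law on
$\{\sigma\in S:|Y_\sigma|\le b\}^k$ by a measure of norm $|\zeta'-\zeta|+1-\zeta$,
whose conditional mean tends to $0$ in probability. By \eqref{eq:fact}, its
conditional expectation differs from $q^{\otimes k}$ by a measure whose norm
tends to $0$ in probability. This proves the last claim.
\end{proof}

\subsection{Poisson approximation at the microscopic scale}

\begin{lem}\label{lem:poi}
Let $t>0$, and let $A=A_N\subset[-2b,2b]$ be deterministic Borel sets with
$n|A|\le t$. Let $\kappa$ be the measure $n\Lambda\,q(\sigma)\,dy$ on
$S'\times A$. The total variation distance between the conditional law given
$\cf$ of
\[
\{(\sigma,Y_\sigma):\ \sigma\in S,\ Y_\sigma\in A\}
\]
and the law of a Poisson process with intensity $\kappa$ tends to $0$ in
probability.
\end{lem}

\begin{proof}
Let $W=W(A)$, and let $W^*$ be the set of elements of $W$ which have no other
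neighbour in $W$. By \eqref{eq:out} and \eqref{eq:bad}, with probability tending
to one, $W$ has no bad pair and $W^*=\{\sigma\in S:Y_\sigma\in A\}$. So it is
enough to treat $\cw=\{(\sigma,Y_\sigma):\sigma\in W^*\}$.

\medskip\noindent
\textbf{The moments of $|W^*|$ are bounded.}
Two distinct elements of $W^*$ are not neighbours. By Lemma~\ref{lem:pack}, at
most $(3/r)^k$ of them have their vector within distance $r$ of a given subspace
of dimension less than $k$. Choosing the entries one after the other, we find at
least $(|W^*|-(3/r)^k)_+^k$ tuples $\bs\in(W^*)^k$ with $\Delta(\bs)\ge r^k$. By
Lemma~\ref{lem:dens}, the expected number of such tuples in $W^k$ is at most
$Cr^{-k}t^k$. Hence:
\begin{equation}\label{eq:mom}
\E\big[|W^*|^k\big]\le C\quad\text{for every }k\ge1.
\end{equation}

\noindent
\textbf{Degenerate tuples are negligible.}
Let $P_k$ be the set of $k$-tuples of distinct elements of $W^*$, and let
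$P'_k=O_k\cap W^k$. We claim that:
\begin{equation}\label{eq:sym}
\E\big[|P_k\setminus P'_k|\big]+\E\big[|P'_k\setminus P_k|\big]\to0.
\end{equation}
The set $P_k\setminus P'_k$ is empty unless $W$ has a bad pair, and it has at
most $|W^*|^k$ elements. So the first term tends to $0$ by \eqref{eq:mom} and
the Cauchy--Schwarz inequality.

If $\bs\in P'_k\setminus P_k$, then some $\sigma_i$ has a neighbour
$\tau\ne\sigma_i$ in $W$. Call $\bs\in O_k$ \emph{exceptional} if, for some $i$
and some neighbour $\tau\in S'\setminus\{\sigma_i\}$ of $\sigma_i$, we have:
\[
\Delta(\sigma_1,\dots,\sigma_k,\tau)<r^{k-1}d_N.
\]
Fix $i$, $\sigma_i$ and $\tau$, and draw the other $k-1$ entries one after the
other from $\mu$. As $d(\sigma_i,\tau)\ge d_N$, the inequality above requires one
of the new vectors to lie within distance $r$ of the span of $v_{\sigma_i}$,
$v_\tau$ and the vectors drawn before it. By Lemma~\ref{lem:pack}, this has
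probability at most $k(3/r)^kB/n$. There are $k$ choices for $i$, and at most
$B$ for $\tau$ given $\sigma_i$. Therefore:
\[
\mu^{\otimes k}(\text{exceptional tuples})\le k^2(3/r)^kB^2/n\to0.
\]
By \eqref{eq:DO} and Lemma~\ref{lem:dens}, the expected number of exceptional
tuples in $P'_k$ tends to $0$. For the other tuples, we apply
Lemma~\ref{lem:dens} to $(\sigma_1,\dots,\sigma_k,\tau)$ and use
$\omega_\tau\le1$. Their expected number in $P'_k\setminus P_k$ is at most:
\[
\sum_{\bs\in O_k}kB\,\frac{C\,|A|^{k+1}\omega_{\bs}}{r^{k-1}d_N}
\le C\,\frac{B}{nd_N}\to0.
\]
This proves \eqref{eq:sym}.

\medskip\noindent
\textbf{Factorial moment measures.}
Let $\mathsf M_k$ be the $k$-th factorial moment measure of $\cw$ given $\cf$,
that is, the conditional expectation of
$\sum_{\bs\in P_k}\delta_{((\sigma_j,Y_{\sigma_j}))_{j\le k}}$. If $P_k$ is replaced
by $P'_k$, we obtain the measure with density $f_{\bs}(y)$ on $(S')^k\times A^k$.
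The measure $\kappa^{\otimes k}$ has density $\prod_j\varphi_{\sigma_j}$. As
$|A|\le t/n$, we deduce from \eqref{eq:fact} and \eqref{eq:sym} that
$\E[\|\mathsf M_k-\kappa^{\otimes k}\|]\to0$ for every $k$. Since
$\|\kappa\|\le t\Lambda$ is tight, Lemma~\ref{lem:bonf}, applied given $\cf$,
ends the proof.
\end{proof}

\subsection{End of the proof}

Lemmas~\ref{lem:fact} and~\ref{lem:lln} give the last sentence of
Theorem~\ref{thm:gen}, and thus $\cn\to\infty$ in probability.

\medskip\noindent
\textbf{Properties (P1) and (P3).}
We use Lemma~\ref{lem:poi} with $A=[-t/n,t/n]$. As $t$ is arbitrary and
$1/\Lambda$ is tight, the conditional law given $\cf$ of
$\sum_\sigma\delta_{n\Lambda Y_\sigma}$ converges in probability to the law of
$\Pi$. Since $n\Lambda$ is $\cf$-measurable, (P1) holds with $n\Lambda$ in place
of $\hr$. It then holds for $\hr$, because $\hr/(n\Lambda)\to1$ in probability.

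For large $t$, the first $k$ levels above $0$ lie in $A$ with probability close
to one. In a Poisson process with intensity $\kappa$, the labels $\sigma$ are
independent with law $q$, and independent of the positions. So the conditional
law of the configurations of these $k$ levels is close to $q^{\otimes k}$ in
total variation. With Lemma~\ref{lem:lln}, this gives (P3).

\medskip\noindent
\textbf{Property (P2).}
Let $U$ and $U'$ be uniform on $[-b,b]$, with $U$, $U'$ and $\xi$ independent.
Then $n|U-U'|\to\infty$ in probability. As in Remark~\ref{rem:unif},
Lemma~\ref{lem:poi} is uniform in $A$. We apply it, given $(U,U')$, to the union
of the two intervals of length $t/(2n)$ centered at $U$ and $U'$. Arguing as
above, we find that $(\Xi(U),\Xi(U'))$ converges in distribution to a pair of
independent copies of $\Pi$.

We may assume that $0\le F\le1$. For a point measure, let $\Phi$ be the sum, over
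its atoms in $[0,1]$ having at least $k$ successors, of $F$ evaluated at the $k$
following gaps. This function is continuous at almost every realization of
$\Pi$, and $\E[\Phi(\Pi)]=\E[F(\be_k)]$ by the Mecke equation \cite{LP}. Fix
$m\ge1$. By the joint convergence above, the first two moments of
$\E[\Phi(\Xi(U))\wedge m\mid\xi]$ converge to those of the constant
$\E[\Phi(\Pi)\wedge m]$. So this variable converges in probability to that
constant.

Given $\xi$, the interval $[U,U+1/\hr]$ is included in $[-b,b]$ except with
probability $1/\cn$, and it contains a given level with probability at most
$1/\cn$. Therefore:
\[
\E[\Phi(\Xi(U))\wedge m\mid\xi]
\le\frac1\cn\sum_{\sigma:\,|Y_\sigma|\le b}F\big(\hr\,G_k(\sigma)\big)+\frac m\cn.
\]
Let $N\to\infty$ and then $m\to\infty$. For every $\delta>0$, the average in (P2)
is thus at least $\E[F(\be_k)]-\delta$ with probability tending to one. The same
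bound for $1-F$ gives (P2). Theorem~\ref{thm:gen} is proved. \qed

\section{Appendix}

We gather here the standard facts used above. The first ones can be found in
\cite{BLM}.

\begin{lem}\label{lem:gauss}
Let $X$ be the Gaussian field of a landscape.
\begin{enumerate}[label=\textup{(\roman*)}]
\item (Maximal inequality.) $M_N\le\sqrt{2a_N}$.
\item (Concentration.) $\P(|\max_\sigma X_\sigma-M_N|>t)\le2e^{-t^2/2}$ for $t>0$.
\item (Sudakov.) If $m$ of the vectors $v_\sigma$ are at mutual distance at least
$\ep$, then $M_N\ge c_0\,\ep\sqrt{\log m}$, with $c_0>0$ universal.
\end{enumerate}
\end{lem}

The next lemma is the method of factorial moments, in a form which does not
depend on the underlying space.

\begin{lem}\label{lem:bonf}
For all $t,\delta>0$, there exist $k_0\ge1$ and $\delta'>0$ with the following
property. Let $\cw$ be a finite point process with factorial moment measures
$\mathsf M_k$, and let $\kappa$ be a measure with $\|\kappa\|\le t$. If
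$\|\mathsf M_k-\kappa^{\otimes k}\|\le\delta'$ for all $k\le k_0$, then the law of
$\cw$ is within total variation distance $\delta$ of that of a Poisson process
with intensity $\kappa$.
\end{lem}

\begin{proof}
Let $\mathsf J_k$ be defined as $\mathsf M_k$, but with the factor
$\ind_{\{|\cw|=k\}}$ inside the expectation. In particular $\mathsf M_0=1$ and
$\mathsf J_0=\P(\cw=\emptyset)$. For integers $i\ge0$ and $\ell\ge1$, we have
$|\ind_{\{i=0\}}-\sum_{j<\ell}(-1)^j\binom ij|\le\binom i\ell$. Taking
$i=|\cw|-k$, we get:
\[
\Big\|\mathsf J_k-\sum_{j<\ell}\frac{(-1)^j}{j!}\,\mathsf M_{k+j}^{(k)}\Big\|
\le\frac{\|\mathsf M_{k+\ell}\|}{\ell!},
\]
where $\mathsf M_{k+j}^{(k)}$ is the marginal on the first $k$ coordinates. The
same holds for the Poisson process, whose factorial moment measures are the
$\kappa^{\otimes k}$. Denoting by $\mathsf J'_k$ its analogue of $\mathsf J_k$, we
obtain for $k+\ell\le k_0$:
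\[
\|\mathsf J_k-\mathsf J'_k\|\le(\ell+1)\,\delta'+2t^{k+\ell}/\ell!.
\]
For every $m$, the distance between the two laws is at most
$\sum_{k\le m}\|\mathsf J_k-\mathsf J'_k\|$ plus the probability that the Poisson
process has more than $m$ points, which is at most $t/m$. Choose $m$, then
$\ell$, then $\delta'$, and set $k_0=m+\ell$.
\end{proof}

\end{document}
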